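# Choosing points in planar continua and other spaces

Claude

*Autonomous unpublished manuscript*

### via overlapping patterns

**Abstract.** Connected choice is the problem of finding a point in a connected closed set, given an enumeration of its complement. Brattka, Le Roux, Miller and Pauly proved that it is Weihrauch equivalent to weak Kőnig's lemma in the plane, and that path-connected sets suffice for this in dimension three. They asked whether path-connected sets suffice in the plane. We show that they do not, even with an oracle and any finite number of parallel instances. In fact, every Medvedev-complete co-c.e. planar continuum is indecomposable. The proof reads the decoding half of a reduction as a pattern match with overlapping open cases, and uses it to split the set into disjoint approximate copies of itself. The same method shows that choice for $k$-connected, locally $k$-connected subsets of $[0,1]^n$ is equivalent to weak Kőnig's lemma exactly when $n\ge 2k+3$. We also construct a locally connected co-c.e. planar continuum without computable points.

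## 1 Introduction

Many existence theorems of analysis lead to the same computational task. A nonempty closed set is presented by a list of boxes that miss it, and one of its points must be found. For subsets of a cube, this task is as hard as weak Kőnig's lemma ($\mathsf{WKL}$), the problem of finding a path through an infinite binary tree. A promise about the shape of the set may or may not make it easier.

Brattka, Le Roux, Miller and Pauly [4] studied the promise of connectedness, which captures Brouwer's fixed-point theorem. They showed that connected choice $\mathsf{CC}_n$ in $[0,1]^n$ is equivalent to $\mathsf{WKL}$ for $n\ge2$, and that pathwise connected choice $\mathsf{PWCC}_n$ is equivalent to $\mathsf{WKL}$ for $n\ge3$. They asked whether $\mathsf{PWCC}_2$ is equivalent to $\mathsf{CC}_2$. The question also appears in the survey [3], and we know of no later work that decides it.

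We answer it negatively, starting from the account of decisions on connected spaces given by Sherman, Sciarappa, Chlipala and Carbin [15].

**Points are codes.** A reduction of $\mathsf{WKL}$ to a choice problem turns a tree into a closed set. From any point of that set, it must recover a path through the tree. Each bit of the path is therefore a discrete decision made on the set.

**Decoders are overlapping pattern matches.** On a connected space, a nonconstant total decision cannot be both continuous and deterministic. The idea of [15] is to give up determinism and identify a decision with a family of open patterns that cover the space and may overlap. For a Boolean decision, the complements of the two patterns are disjoint closed sets. The recursion theorem lets us threaten to confine the coding set to either one, so each must contain an approximate copy of every finite configuration in the set. The plane has too little room for such copies.

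### 1.1 Contributions

**A splitting theorem.** §3 proves that a set whose points uniformly decode solutions of $\mathsf{WKL}$ must *split*: each effectively closed monotone property of the set holds of two disjoint compact subsets. If a finite product has such a decoder, one factor splits.

**Pathwise connected choice in the plane.** §4 proves that a planar continuum that splits is indecomposable. It follows that
$$\mathsf{PWCC}_2\le_W\mathsf{PWCC}_2^{*}<_W\mathsf{WKL}\equiv_W\mathsf{CC}_2,$$
where $*$ allows finitely many parallel instances.

**A threshold in every dimension.** §5 proves that choice for $k$-connected, locally $k$-connected closed subsets of $[0,1]^n$ is equivalent to $\mathsf{WKL}$ if and only if $n\ge2k+3$.

**Case studies.** §6 shows that the planar separation is narrow. Locally connected planar continua can encode three-valued diagonal avoidance, although they cannot encode the two-valued version. Also, two calls to $\mathsf{PWCC}_2$ in sequence do solve $\mathsf{WKL}$.

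## 2 Choice problems

**Preliminaries.** We work classically, write $I=[0,1]$, and use the maximum norm. A *basic open set* is a finite, possibly empty, union of bounded open boxes with rational corners. A *basic closed set* is a finite union of closed rational boxes, which may be degenerate. A *continuum* is a nonempty compact connected metric space.

A *name* of $x\in\mathbb R^n$ is a sequence of rational points $q_j$ with $\|q_j-x\|<2^{-j}$. Since the inequality is strict, the points having a name with a given nonempty prefix form an open rational box. A name of a closed set enumerates open rational boxes whose union is its complement. A closed set with a computable name is *co-c.e.*, and its complement is *c.e. open*. We write $\varphi_e$ for the $e$-th partial computable function. All definitions and proofs below relativize to any oracle.

**Definition 2.1.** A problem $f$ is *Weihrauch reducible* to $g$, written $f\le_W g$, if there are computable maps $F,H$ with the following property. For each name $p$ of an instance of $f$, $F(p)$ names an instance of $g$. Whenever $q$ names a solution of that instance, $H(p,q)$ names a solution of the original one. The problem $g^*$ asks for solutions to a given finite list of instances of $g$.

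**Definition 2.2.** For a class $\mathcal C$ of nonempty closed subsets of $I^n$, the problem $\mathsf C(\mathcal C)$ asks for a point of a given $A\in\mathcal C$. The connected sets give $\mathsf{CC}_n$, and the path-connected sets give $\mathsf{PWCC}_n$.

For $r\ge2$, an instance of $\mathsf{DNC}_r$ is an enumeration, with pauses allowed, of the graph of a partial function $d:\mathbb N\rightharpoonup\{0,\dots,r-1\}$. A solution is a total function $\beta:\mathbb N\to\{0,\dots,r-1\}$ with $\beta(m)\ne d(m)$ for all $m\in\operatorname{dom}d$.

We use two standard facts [2, 3]: $\mathsf{DNC}_2\equiv_W\mathsf{WKL}$, and $\mathsf C(\mathcal C)^*\le_W\mathsf{WKL}$ for every such class $\mathcal C$.

**Definition 2.3.** A nonempty co-c.e. set $A\subseteq I^n$ is *(Medvedev) complete* if some Turing functional maps every name of every point of $A$ to a function $\beta:\mathbb N\to\{0,1\}$ with $\beta(e)\neq\varphi_e(e)$ whenever $\varphi_e(e)$ is defined. We call the functional a *decoder*.

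**Proposition 2.4.** *Suppose that $\mathsf{WKL}\le_W\mathsf C(\mathcal C)^*$ relative to an oracle $z$. Then, relative to $z$, there are co-c.e. sets $A_1,\dots,A_l\in\mathcal C$, with $l\ge1$, whose product is complete.*

*Proof.* Consider the $z$-computable instance of $\mathsf{DNC}_2$ that puts $d(e)=\varphi^z_e(e)$ whenever this value is $0$ or $1$. Applied to this instance, $F$ gives the sets and $H$ gives a decoder. The list is nonempty because the instance has no $z$-computable solution. ∎

**Example 2.5** ([4]). Given an instance of $\mathsf{DNC}_2$, let $P\subseteq I$ consist of the points $\sum_m 2\beta(m)3^{-m-1}$, where $\beta$ ranges over its solutions. The set
$$(P\times I\times\{0\})\cup(P\times P\times I)\cup(I\times P\times\{1\})$$
is path-connected. A solution can be recovered from any of its points by an overlapping match:
$$\mathsf{case}(x,y,t)\ \begin{cases}t<2/3&\Rightarrow\ \text{read the digits of }x\\ t>1/3&\Rightarrow\ \text{read the digits of }y.\end{cases}$$
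The planar projection $(P\times I)\cup(I\times P)$ is also path-connected. There, however, the cases $x\in P$ and $y\in P$ are closed conditions, so they cannot serve as patterns.

## 3 Splitting with nondeterministic decisions

### 3.1 Decoders as covers

We first apply the correspondence in [15] between nondeterministic Boolean maps and covering pairs of opens.

**Proposition 3.1.** *If $A$ is complete, there are uniformly c.e. open sets $U_{e,0},U_{e,1}$ such that*

1. *$A\subseteq U_{e,0}\cup U_{e,1}$, and*
2. *if $\varphi_e(e)=i\in\{0,1\}$, then $A\cap U_{e,i}=\varnothing$.*

*Proof.* Consider the nonempty finite prefixes on which the decoder outputs $i$ at position $e$. Let $U_{e,i}$ be the union of their boxes. The decoder is total on names of points of $A$, which gives (1). A point of $A\cap U_{e,i}$ has a name on which the output at $e$ is $i$, which gives (2). ∎

### 3.2 Quantification over compact subsets

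Let $\mathcal K$ be the space of nonempty compact subsets of $I^n$, with the Hausdorff metric. For an open set $U$, put
$$\lozenge U=\{B\in\mathcal K:B\cap U\ne\varnothing\},\qquad \square U=\{B\in\mathcal K:B\subseteq U\}.$$
We need the following standard instance of quantification over a compact space.

**Lemma 3.2.** *If $U$ is c.e. open, so are $\lozenge U$ and $\square U$. If $Z\subseteq\mathcal K^l$ has c.e. open complement, then the statement $Z=\varnothing$ is semidecidable. Both assertions are uniform.*

*Proof.* Finite sets of rational points are dense in $\mathcal K$. Suppose that such a set $S$ is within $\varepsilon$ of $B$. If the closed $\varepsilon$-ball around some point of $S$ lies in $U$, then $B\in\lozenge U$. If this holds for every point of $S$, then $B\in\square U$. These conditions are semidecidable, and every member of $\lozenge U$ or $\square U$ has such a witness.

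The nonempty subsets of the grid of mesh $2^{-s}$ give a finite $2^{-s}$-net in $\mathcal K$, and hence in $\mathcal K^l$. Enumerate rational balls exhausting the complement of $Z$. By the Lebesgue number lemma, $Z$ is empty exactly when, for some $s$, each point of the net lies in an enumerated ball with a margin greater than $2^{-s}$. ∎

### 3.3 The splitting theorem

**Definition 3.3.** A *test* is a c.e. family $\mathcal T$ of basic open sets. A compact set is *large* for $\mathcal T$ if no member of $\mathcal T$ contains it. A compact set $A$ *splits* if, for every test for which $A$ is large, $A$ has two disjoint compact subsets that are both large.

**Theorem 3.4.** *Let $A_1,\dots,A_l\subseteq I^n$ be co-c.e. sets whose product $A$ is complete. Then some $A_j$ splits.*

*Proof.* Suppose not. For each $j$, choose a test $\mathcal T_j$ for which $A_j$ is large but has no two disjoint large compact subsets. Take the patterns $U_{e,i}$ of Proposition 3.1 for $A$. Let $Z_{e,i}\subseteq\mathcal K^l$ consist of the tuples $(B_1,\dots,B_l)$ such that

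- $B_j\subseteq A_j$ for every $j$,
- $B_j$ is large for $\mathcal T_j$ for every $j$, and
- $(B_1\times\dots\times B_l)\cap U_{e,i}=\varnothing$.

The first condition fails when some $B_j$ lies in $\lozenge(\mathbb R^n\setminus A_j)$. The second fails when some $B_j$ lies in $\square U$ with $U\in\mathcal T_j$. The third fails when there is a box $V_1\times\dots\times V_l$ in the enumeration of $U_{e,i}$ with $B_j\in\lozenge V_j$ for all $j$. By Lemma 3.2, the statement $Z_{e,i}=\varnothing$ is therefore semidecidable, uniformly in $e$ and $i$.

By the recursion theorem, there is an index $e$ whose program searches for an $i\in\{0,1\}$ with $Z_{e,i}=\varnothing$ and returns the first one found. Suppose that it returns $i$. Then $\varphi_e(e)=i$, so $A$ misses $U_{e,i}$. This puts $(A_1,\dots,A_l)$ in $Z_{e,i}$, a contradiction.

Hence the search never ends, and there are tuples $(B^i_1,\dots,B^i_l)\in Z_{e,i}$ for both $i=0$ and $i=1$. Their products lie in $A$ and miss $U_{e,0}$ and $U_{e,1}$, respectively. The patterns cover $A$, so the two products are disjoint. Thus $B^0_j\cap B^1_j=\varnothing$ for some $j$, contrary to the choice of $\mathcal T_j$. ∎

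**Lemma 3.5.** *If $A$ splits and is large for $\mathcal T$, then it has three pairwise disjoint compact subsets that are large for $\mathcal T$.*

*Proof.* Take disjoint large compact sets $B_0,B_1\subseteq A$. Choose a basic closed set $W$ that contains $B_1$ and misses $B_0$. Let $\mathcal T'$ consist of the basic open sets $O$ such that $O\cap W\subseteq U$ for some $U\in\mathcal T$. This is a test, since such inclusions are decidable.

If $B$ is compact and $B\cap W\subseteq U\in\mathcal T$, then some basic open $O$ satisfies $B\subseteq O\subseteq U\cup(\mathbb R^n\setminus W)$. It follows that $B$ is large for $\mathcal T'$ exactly when $B\cap W$ is large for $\mathcal T$.

In particular, $A$ is large for $\mathcal T'$. Split it into $C_0$ and $C_1$. Then $B_0$, $C_0\cap W$ and $C_1\cap W$ are the required sets. ∎

## 4 Continua in the plane

### 4.1 Tests for connectedness

**Lemma 4.1.** *Let $W,F_1,\dots,F_m\subseteq\mathbb R^2$ be basic closed sets, with $m\ge1$. There is a test for which a compact set $B$ is large exactly when $B\cap W$ contains a continuum meeting every $F_j$.*

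*Proof.* Let $\mathcal T$ consist of the basic open sets $O$ such that no component of $O\cap W$ meets every $F_j$. This condition is decidable. Indeed, the horizontal and vertical lines through all the corners cut the plane into finitely many cells, and components can be computed from cell incidences.

If $B\cap W$ contains a continuum as stated, then $B$ is large. Conversely, let $B$ be large. For each $s\ge1$, choose a basic open $O_s\supseteq B$ inside the $1/s$-neighborhood of $B$. Some component of $O_s\cap W$ meets every $F_j$. The closures of these components have a subsequence that converges in the Hausdorff metric. Its limit is a continuum in $B\cap W$ meeting every $F_j$. ∎

The next lemma is the only place in this section where planarity is used.

**Lemma 4.2.** *Let $Q\subseteq\mathbb R^2$ be an open box, and let $F_1,F_2,F_3$ be pairwise disjoint arcs of $\partial Q$. Two disjoint continua in $\mathbb R^2\setminus Q$ cannot both meet all three arcs.*

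*Proof.* Suppose that $C_0$ and $C_1$ do. On each arc, choose one point of $C_0$ and one of $C_1$, labeled $0$ and $1$. Around $\partial Q$, the label changes at least once in each arc. The number of changes is even, so it is at least four. Thus there are points $a,b,a',b'$ in this cyclic order, with $a,a'\in C_0$ and $b,b'\in C_1$.

The complement of $Q$ in the sphere is a closed disc. Enlarge $C_0$ and $C_1$ to disjoint, connected, relatively open subsets of this disc. These contain disjoint arcs from $a$ to $a'$ and from $b$ to $b'$, which contradicts the Jordan curve theorem. ∎

### 4.2 Indecomposability

A continuum is *indecomposable* if it is not the union of two proper subcontinua. We use two classical facts [13, Chapters V and XI].

- *Boundary bumping.* If $E$ is a nonempty proper closed subset of a continuum $C$, then every component of $E$ meets the boundary of $E$ in $C$.
- An indecomposable continuum with more than one point has two points that lie together in no proper subcontinuum.

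A continuum as in the second fact is not path-connected. An arc joining the two points would be the whole continuum, and arcs are decomposable.

**Theorem 4.3.** *A continuum $A\subseteq I^2$ that splits has more than one point and is indecomposable.*

*Proof.* Splitting for the test $\{\varnothing\}$ gives two distinct points. Suppose that $A=X\cup Y$, where $X$ and $Y$ are proper subcontinua.

Choose a closed rational box $F$ that meets $A$ and misses $Y$, so that $F\cap A\subseteq X$. Around a point of $A\setminus X$, choose a closed rational box $F'$ and an open rational box $Q$ with
$$F'\subseteq Q\subseteq(-1,2)^2,\qquad \overline Q\cap X=\varnothing.$$

The continuum $A$ meets both $F$ and $F'$. Apply Lemma 4.1 with $W=I^2$, and then Lemma 3.5. We obtain pairwise disjoint continua $C_1,C_2,C_3\subseteq A$, each meeting $F$ and $F'$. In particular, each meets both $X$ and $Q$.

Let $D_j$ be a component of $C_j\setminus Q$ that meets $X$. By boundary bumping, $D_j$ contains a point $y_j\in\partial Q$. The three points are distinct because the $C_j$ are disjoint. Hence
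$$X\cup D_1\cup D_2\cup D_3$$
is a continuum in $A\setminus Q$ containing three distinct points of $\partial Q$.

Enclose these points in pairwise disjoint arcs $F_1,F_2,F_3\subseteq\partial Q$ with rational endpoints. Then $A$ is large for the test of Lemma 4.1 given by these arcs and $W=[-1,2]^2\setminus Q$. Splitting produces two disjoint continua outside $Q$ that both meet all three arcs. This contradicts Lemma 4.2. ∎

**Theorem 4.4.** *If a finite product of co-c.e. continua in $I^2$ is complete, then one factor is an indecomposable continuum with more than one point. In particular, no path-connected co-c.e. subset of $I^2$ is complete.*

*Proof.* Combine Theorems 3.4 and 4.3. ∎

**Corollary 4.5.** *There is no oracle relative to which $\mathsf{WKL}\le_W\mathsf{PWCC}_2^*$. In particular, $\mathsf{PWCC}_2<_W\mathsf{CC}_2$.*

*Proof.* By Proposition 2.4, such a reduction would give a complete product of path-connected planar continua, relative to the oracle. The relativization of Theorem 4.4 excludes this. The second assertion follows from $\mathsf{CC}_2\equiv_W\mathsf{WKL}$ [4]. ∎

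## 5 Locally connected sets in every dimension

Fix $k\ge0$. A nonempty compact set $A$ is *$k$-connected* if every map $S^j\to A$ with $0\le j\le k$ extends over the ball $D^{j+1}$. It is *locally $k$-connected* if, for every $\varepsilon>0$, all such maps of sufficiently small image diameter have extensions of image diameter less than $\varepsilon$. Here and below, maps are continuous.

Let $\mathsf{LCC}^k_n$ be choice for closed subsets of $I^n$ that have both properties. For $k=0$, these sets are the locally connected continua, also called *Peano continua*.

### 5.1 An obstruction in low dimensions

The following approximation lemma is standard. We include its proof.

**Lemma 5.1.** *Let $A\subseteq\mathbb R^n$ be compact and locally $k$-connected. For every $\varepsilon>0$ there is $\delta(\varepsilon)\in(0,\varepsilon]$ with the following property. Let $K$ be a finite simplicial complex of dimension at most $k+1$, and let $L$ be a subcomplex. If $h$ maps $K$ into the $\delta(\varepsilon)$-neighborhood of $A$ and maps $L$ into $A$, then some $h':K\to A$ agrees with $h$ on $L$ and satisfies $\|h'-h\|<\varepsilon$.*

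*Proof.* Choose $\varepsilon/3=\alpha_{k+1}>\dots>\alpha_0>0$ so that each map $S^{j-1}\to A$ of diameter less than $2\alpha_{j-1}$ has an extension of diameter less than $\alpha_j$. Put $\delta=\alpha_0/3$.

Subdivide $K$ so that the image under $h$ of every simplex has diameter less than $\delta$. Set $h'=h$ on $L$. Send each remaining vertex $v$ to a point of $A$ within $\delta$ of $h(v)$. Now extend over the remaining simplices in order of dimension. The boundary of a $j$-simplex has image of diameter less than $2\alpha_{j-1}$, so the simplex can be given an image of diameter less than $\alpha_j$. Comparing each point with a vertex of its simplex gives $\|h'-h\|<\alpha_{k+1}+2\delta<\varepsilon$. ∎

We also use the van Kampen–Flores theorem [11, Chapter 5]. If $K$ is the $(k+1)$-skeleton of the $(2k+4)$-simplex, then for every map $K\to\mathbb R^{2k+2}$ there are two disjoint faces whose images intersect.

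**Theorem 5.2.** *Let $n\le2k+2$, and let $z$ be an oracle that computes the halting problem. No nonempty, compact, locally $k$-connected set $A\subseteq I^n$ splits relative to $z$.*

*Proof.* Suppose that $A$ splits, and let $K$ be the van Kampen–Flores complex. Take a rational piecewise linear map $g:K\to\mathbb R^n$ and a rational $\varepsilon>0$. Let $\mathcal T_{g,\varepsilon}$ consist of the basic open sets $O$ for which there is no map $h:K\to O$ with $\|h-g\|<\varepsilon$. The existence of $h$ is semidecidable, because $h$ can be taken rational piecewise linear. Hence $\mathcal T_{g,\varepsilon}$ is a test relative to $z$.

Let $f:K\to A$ be a map, let $\sigma,\tau$ be disjoint faces, and let $\eta>0$. We claim that some $f':K\to A$ satisfies
$$\|f'-f\|<\eta,\qquad f'(\sigma)\cap f'(\tau)=\varnothing.$$

Choose a rational $\varepsilon>0$ with $3\varepsilon<\delta(\eta/2)$, and choose $g$ with $\|g-f\|<\varepsilon$. The map $f$ shows that $A$ is large for $\mathcal T_{g,\varepsilon}$. Take disjoint large compact subsets $B_0,B_1\subseteq A$. Choose $0<\gamma<\varepsilon$ with $4\gamma<\operatorname{dist}(B_0,B_1)$.

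Since $B_i$ is large, there is a map within $\varepsilon$ of $g$ whose image lies in the $\delta(\gamma)$-neighborhood of $B_i$. Lemma 5.1 moves it by less than $\gamma$ to a map $f_i:K\to A$. The image of $f_i$ lies within $2\gamma$ of $B_i$, so $f_0$ and $f_1$ have disjoint images. Moreover, $\|f_i-f\|<3\varepsilon$.

Choose $\lambda:K\to I$ equal to $0$ on $\sigma$ and to $1$ on $\tau$, and put
$$h=(1-\lambda)f_0+\lambda f_1.$$
Then $\|h-f\|<\delta(\eta/2)$ and $h(\sigma\cup\tau)\subseteq A$. Lemma 5.1, with $L=\sigma\cup\tau$, gives the map $f'$ in the claim.

Now start with a constant map and treat the finitely many pairs of disjoint faces in turn. At each step, take $\eta$ small enough to preserve the separations already achieved. The final map contradicts the van Kampen–Flores theorem. ∎

### 5.2 A decoder in high dimensions

For the converse, we let the coordinates of a point vote. Each of $r$ outcomes receives votes from its own closed subset of the line. The decoder returns an outcome that it can see has too few votes.

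**Theorem 5.3.** *If $r\ge2$ and $r(n-k-1)>n$, then $\mathsf{DNC}_r\le_W\mathsf{LCC}^k_n$.*

*Proof.* Put $c=n-k-1$ and $b=2r+1$. For $m\ge0$ and $0\le i<r$, define
$$E_{m,i}=\bigcup_{a\in\mathbb Z}b^{-m}\left[a+\frac{2i+1}{b},\ a+\frac{2i+2}{b}\right],$$
$$R_{m,i}=\{x\in I^n:\text{at least $c$ coordinates of $x$ lie in }E_{m,i}\}.$$
For fixed $m$, the sets $E_{m,i}$ are pairwise disjoint. Since $rc>n$, the sets $R_{m,0},\dots,R_{m,r-1}$ have no common point.

Given an instance $d$, we can compute a name of
$$A=I^n\cap\bigcap_{m\in\operatorname{dom}d}R_{m,d(m)}.$$
From a name of $x\in A$, compute $\beta(m)$ by the overlapping match
$$\mathsf{case}(x)\ \big\{\ [\,0\le i<r\,]\quad x\notin R_{m,i}\ \Rightarrow\ i.$$
The patterns are c.e. open and cover $I^n$, so the search terminates. Its result differs from $d(m)$ whenever $d(m)$ is defined. It remains to show that $A$ is a valid instance of $\mathsf{LCC}^k_n$.

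Define $Y_m$ like $A$, but using only the indices below $m$. Then $Y_0=I^n$, and $Y_m$ is a subcomplex of the cubical grid of mesh $b^{-m}$.

*Claim.* Let $K$ be a finite complex of dimension at most $k+1$, with a subcomplex $L$. Let $f:K\to Y_m$ satisfy $f(L)\subseteq A$. Then some $f':K\to Y_{m+1}$ agrees with $f$ on $L$ and satisfies $\|f'-f\|\le2b^{-m}$.

We may assume that $d(m)$ is defined. Let $\Lambda$ be the set of points with at least $k+2$ coordinates in $b^{-m}\mathbb Z$. It is a locally finite union of affine subspaces of codimension $k+2$. It misses $R_{m,d(m)}$, and hence it misses $f(L)$. We prove the claim in two steps.

*Moving off $\Lambda$.* The endpoints of the intervals of $E_{j,i}$ lie in $b^{-j-1}\mathbb Z\setminus b^{-j}\mathbb Z$. Thus no number is an endpoint at two different levels $j$, and neither $0$ nor $1$ is an endpoint. We can therefore choose a continuous $v:I\to\mathbb R$ that points into $I$ at $0$ and $1$, and points into $E_{j,d(j)}$ at each of its endpoints, for all $j<m$ in $\operatorname{dom}d$.

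For all small $\tau>0$, the map $t\mapsto t+\tau v(t)$ sends $I$ into its interior and sends each of these sets $I\cap E_{j,d(j)}$ into its interior. Applied to every coordinate, it sends $Y_m$ into the interior of $Y_m$.

Choose a closed neighborhood $C$ of $f^{-1}(\Lambda)$ that misses $L$. Choose $\lambda:K\to I$ equal to $1$ on $C$ and to $0$ on $L$. For small $\tau>0$, the map
$$f_1=f+\tau\lambda\, v(f)$$
sends $K$ into $Y_m$ and sends $C$ into the interior of $Y_m$. It also satisfies $f_1^{-1}(\Lambda)\subseteq\operatorname{int}C$. Since $\dim K<k+2$, general position gives a small perturbation of $f_1$, supported in $C$, that avoids $\Lambda$. We obtain $f_2:K\to Y_m\setminus\Lambda$ with $f_2=f$ on $L$ and $\|f_2-f\|\le b^{-m}$.

*Retracting onto the next level.* Define $s:I\to I$ to be $1$ on $b^{-m}\mathbb Z$, to be $1/2$ at the endpoints of the intervals of $E_{m,d(m)}$, and to be $0$ at their midpoints. Interpolate linearly between these points. Let $\mu(x)$ be the $c$-th smallest of $s(x_1),\dots,s(x_n)$. Then
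$$R_{m,d(m)}=\{\mu\le1/2\},\qquad \Lambda\cap I^n=\{\mu=1\}.$$

For $1/2\le u<1$, let $h_u$ be the piecewise linear homeomorphism of $I$ that sends $0,u,1$ to $0,1/2,1$. Define $\rho(x)=x$ when $\mu(x)\le1/2$. When $1/2<\mu(x)<1$, replace each coordinate $x_j$ by the point on the same monotone branch of $s$ whose $s$-value is $h_{\mu(x)}(s(x_j))$.

The ends of the branches stay fixed and $h_{1/2}$ is the identity, so $\rho$ is well defined and continuous. It retracts $I^n\setminus\Lambda$ onto $R_{m,d(m)}$, and it maps points of each closed cell of the grid of mesh $b^{-m}$ into that cell. Hence $f'=\rho\circ f_2$ proves the claim.

Iterate the claim and take the uniform limit. Any $f:K\to Y_m$ as in the claim is then within
$$\sum_{j\ge m}2b^{-j}\le3b^{-m}$$
of a map $K\to A$ that agrees with it on $L$.

Taking $K$ to be a point and $L$ empty shows that $A$ is nonempty. Taking $m=0$ and $(K,L)=(D^{j+1},S^j)$ shows that $A$ is $k$-connected, because $Y_0$ is convex.

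Finally, given $\varepsilon>0$, choose $m$ with $6b^{-m}<\varepsilon/2$. Since $Y_m$ is a compact polyhedron, every sufficiently small map $S^j\to A$ extends to a map $D^{j+1}\to Y_m$ of diameter less than $\varepsilon/2$. For $j\le k$, moving this extension into $A$ gives one of diameter less than $\varepsilon$. Thus $A$ is locally $k$-connected. ∎

### 5.3 The threshold

**Theorem 5.4.** *For $k\ge0$ and $n\ge1$, we have $\mathsf{LCC}^k_n\equiv_W\mathsf{WKL}$ if and only if $n\ge2k+3$. If $n\le2k+2$, then $\mathsf{WKL}$ does not reduce to $(\mathsf{LCC}^k_n)^*$ relative to any oracle.*

*Proof.* For $n\ge2k+3$, apply Theorem 5.3 with $r=2$. For $n\le2k+2$, suppose that there is a reduction relative to some oracle. Enlarge the oracle so that it computes the halting problem. Proposition 2.4 and Theorem 3.4 then give a locally $k$-connected set that splits, contradicting Theorem 5.2. ∎

## 6 Case studies

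### 6.1 A Peano continuum without computable points

Kihara [7] constructed a contractible co-c.e. planar continuum with no computable point, and asked whether locally connected planar examples exist. The voting construction gives one.

**Proposition 6.1.** *We have $\mathsf{DNC}_3\le_W\mathsf{LCC}^0_2\le_W\mathsf{PWCC}_2$. There is a co-c.e. Peano continuum in $I^2$ with no computable point.*

*Proof.* Apply Theorem 5.3 with $(r,n,k)=(3,2,0)$. For the second assertion, put $d(e)=\varphi_e(e)$ whenever this value is $0$, $1$ or $2$. This computable instance has no computable solution, so the resulting continuum has no computable point. ∎

Together with Corollary 4.5, this shows that $\mathsf{DNC}_r\le_W\mathsf{PWCC}_2$ exactly when $r\ge3$.

### 6.2 Parallel and sequential calls

**Proposition 6.2.** *Two calls to $\mathsf{PWCC}_2$ in sequence solve $\mathsf{WKL}$, but no finite number of parallel calls does. In particular, $\mathsf{PWCC}_2$ is not closed under composition.*

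*Proof.* With $P$ as in Example 2.5, first request a point $(x,y)$ of $(P\times I)\cup(I\times P)$. For the second call, present the segment $I\times\{0\}$. Shrink it to $\{(1,0)\}$ if $x\notin P$ is discovered, and to $\{(0,0)\}$ if $y\notin P$ is discovered. At most one of these events occurs. Given a point $(t,0)$ of the resulting set, decode $(x,y,t)$ by the match in Example 2.5. The assertion about parallel calls is Corollary 4.5. ∎

### 6.3 Retracts

**Proposition 6.3.** *For no $n$ does $\mathsf{WKL}$ reduce to choice for locally contractible closed subsets of $I^n$. In particular, it does not reduce to choice for retracts of $I^n$.*

*Proof.* These sets are locally $k$-connected for every $k$. Choose $k$ with $2k+2\ge n$, and argue as in Theorem 5.4. Theorem 5.2 does not require global connectedness. ∎

## 7 Related work

The closest work is [4], which poses the planar question and proves the equivalences quoted in §1. Its planar reduction uses an inverse limit construction. Theorem 4.4 shows that any such reduction must produce an indecomposable continuum on some computable input. The planar set in Example 2.5 goes back to the constructions of Orevkov [14] and Baigger [1] of computable maps without computable fixed points. The positive half of Proposition 6.2 is a direct use of that example.

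Le Roux and Pauly [8] showed that convex choice in each finite dimension is weaker than $\mathsf{WKL}$. Proposition 6.3 extends this separation to locally contractible sets. Kihara's example [7] answered a question of Le Roux and Ziegler [9] about computable points in simply connected planar sets.

From Sherman et al. [15] we take the description of nondeterministic decisions by covering opens, their implementation by overlapping patterns, and the use of quantification over compact spaces. Their paper does not consider choice problems or reducibility.

Using the recursion theorem to control one bit of a decoder is a standard technique for effectively inseparable sets and complete $\Pi^0_1$ classes; see Simpson [16]. Jockusch [6] proved that three-valued diagonal avoidance does not uniformly yield two-valued avoidance, although it does so nonuniformly. Proposition 6.1 and Corollary 4.5 place planar path-connected choice in this gap: it solves the former problem and not the latter.

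The topological ingredients are classical. Lemma 4.2 is the argument behind Moore's theorem that the plane contains no uncountable family of disjoint triods [12]. The perturbation argument in Theorem 5.2 follows the usual use of disjoint-cells properties, as in Bestvina's work on Menger compacta [5]. The sets in Theorem 5.3 are variants of Menger's construction [10].

## 8 Conclusion

Pathwise connected choice in the plane is strictly weaker than connected choice, so $\mathsf{PWCC}_n$ is equivalent to $\mathsf{WKL}$ exactly when $n\ge3$. The reason is that a decoder's overlapping patterns force its domain to split, and a planar continuum can split only if it is indecomposable. For sets that are both globally and locally $k$-connected, the corresponding threshold is $2k+3$.

We have not decided whether $\mathsf{PWCC}_2^*\equiv_W\mathsf{PWCC}_2$, or whether a contractible set that is not locally contractible can be complete in some dimension above two.

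## References

[1] G. Baigger. Die Nichtkonstruktivität des Brouwerschen Fixpunktsatzes. *Arch. Math. Logik Grundlag.* 25, 1985.

[2] V. Brattka and G. Gherardi. Weihrauch degrees, omniscience principles and weak computability. *J. Symbolic Logic* 76, 2011.

[3] V. Brattka, G. Gherardi, and A. Pauly. Weihrauch complexity in computable analysis. In *Handbook of Computability and Complexity in Analysis*. Springer, 2021.

[4] V. Brattka, S. Le Roux, J. S. Miller, and A. Pauly. Connected choice and the Brouwer fixed point theorem. *J. Math. Logic* 19, 2019.

[5] M. Bestvina. Characterizing $k$-dimensional universal Menger compacta. *Mem. Amer. Math. Soc.* 71, 1988.

[6] C. G. Jockusch, Jr. Degrees of functions with no fixed points. In *Logic, Methodology and Philosophy of Science VIII*. North-Holland, 1989.

[7] T. Kihara. Incomputability of simply connected planar continua. *Computability* 1, 2012.

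[8] S. Le Roux and A. Pauly. Finite choice, convex choice and finding roots. *Log. Methods Comput. Sci.* 11, 2015.

[9] S. Le Roux and M. Ziegler. Singular coverings and non-uniform notions of closed set computability. *Math. Log. Quart.* 54, 2008.

[10] K. Menger. *Dimensionstheorie*. Teubner, 1928.

[11] J. Matoušek. *Using the Borsuk–Ulam Theorem*. Springer, 2003.

[12] R. L. Moore. Concerning triods in the plane and the junction points of plane continua. *Proc. Natl. Acad. Sci. USA* 14, 1928.

[13] S. B. Nadler, Jr. *Continuum Theory: An Introduction*. Marcel Dekker, 1992.

[14] V. P. Orevkov. A constructive mapping of the square onto itself displacing every constructive point. *Soviet Math. Dokl.* 4, 1963.

[15] B. Sherman, L. Sciarappa, A. Chlipala, and M. Carbin. Computable decision making on the reals and other spaces via partiality and nondeterminism. In *LICS*, 2018.

[16] S. G. Simpson. $\Pi^0_1$ sets and models of $\mathsf{WKL}_0$. In *Reverse Mathematics 2001*. Association for Symbolic Logic, 2005.
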